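\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Move-reduced graphs on oriented surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bipartite graphs on surfaces, spider moves, triple-crossing diagrams, zig-zag paths.}

\begin{abstract}
Galashin and George characterized the move-reduced bipartite graphs on a torus that have a perfect matching, and classified them up to spider moves. We solve both problems on every other compact oriented surface, with or without boundary. We do not assume a perfect matching, and we also remove that hypothesis on the torus.
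\end{abstract}

\maketitle

\section*{Introduction}

A bipartite graph embedded in a compact oriented surface $\Sigma$ can be modified by spider moves and by contraction-uncontraction moves. It is \emph{move-reduced} if no sequence of these moves leads to a leaf or a bigonal face. One would like to recognize move-reduced graphs, and to decide when two of them are related by moves. On a disk, this was done by Postnikov~\cite{Pos} and Thurston~\cite{Thu}. On a torus, it was done for graphs with a perfect matching by Galashin and George~\cite{GG}, who extended the work of Goncharov and Kenyon~\cite{GK}. In this paper we settle all remaining cases.

The role of the weakly decorated Newton polygon of~\cite{GG} is played by the \emph{type} of a graph. It records the homotopy classes of the zig-zag strands and, on a closed surface, one more integer. Our first result (Theorem~\ref{thm:red}) characterizes move-reduced graphs in two ways: by an explicit formula for the Euler characteristic in terms of the type, and by the way in which the strands cross in covers of $\Sigma$.

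Our second result (Theorem~\ref{thm:eq}) says that the type, together with the left-to-right order of parallel strands, is a complete invariant of move-equivalence, and that all values of this invariant occur. On a closed surface of genus $g\geq2$, the finite modular invariant of~\cite{GG} is replaced by the difference $b-w$ between the numbers of black and white vertices. A nonempty null-homologous family of noncontractible strands is realized by infinitely many classes of move-reduced graphs, and these satisfy
\[
\#\text{edges}-\#\text{vertices}=J+\frac{(b-w)^2}{2g-2},
\]
where $J$ depends only on the homotopy classes of the strands. On the torus, the graphs left out in~\cite{GG} form exactly one class for each nonzero integer.

\section{Main results}\label{sec:main}

Throughout, $\Sigma$ is a compact connected oriented surface with universal cover $\St$ and deck group $\pi$. We assume that $\Sigma$ is not a sphere. (On a sphere only the empty graph is move-reduced: remove a small disk from a face and use the result for a disk.)

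\subsection{Graphs and moves}
Fix a finite, possibly empty, set $M\subset\partial\Sigma$. A \emph{graph} is a finite bipartite graph $\Gamma$ without isolated vertices, embedded in $\Sigma$, such that $\Gamma\cap\partial\Sigma=M$ and each point of $M$ is a black vertex of degree one. Graphs are taken up to isotopy fixing $\partial\Sigma$, and their faces need not be disks. We write $e$ and $v$ for the numbers of edges and vertices, and $b$ and $w$ for the numbers of interior black and white vertices.

The following moves take place in a disk and involve only interior vertices.
\begin{itemize}
\item[(M1)] Take a square face whose black vertices are trivalent and whose white vertices $w_1,w_3$ have degree at least three. Let $w_2,w_4$ be the other neighbors of the black vertices, of degree at least two. Replace the black vertices by two new ones, adjacent to $w_2,w_1,w_4$ and to $w_2,w_3,w_4$. The colors may be swapped.
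\item[(M2)] Contract both edges at a vertex of degree two whose neighbors are distinct and have degree at least two, or undo such a contraction.
\end{itemize}
Graphs related by these moves are \emph{move-equivalent}. A \emph{leaf} is an interior vertex of degree one that is not adjacent to $M$. A graph is \emph{move-reduced} if no move-equivalent graph has a leaf or a disk face bounded by two parallel edges. These are the configurations to which the reduction moves of~\cite{GG} apply. Note that the moves take leafless graphs to leafless graphs. A component of $\Gamma$ is \emph{contractible} if it lies in an open disk in the interior of $\Sigma$.

\subsection{Numbered curves and types}
A \emph{boundary condition} is a finite set of marked points on $\partial\Sigma$, together with a locally constant function from the rest of $\partial\Sigma$ to $\{0,-1\}$ that jumps at every marked point. A \emph{system} $F$ is a finite family of oriented closed curves and arcs whose ends are the marked points, each used once. A \emph{numbering} of $F$ is a locally constant function $h:\Sigma\setminus F\to\Z$ that has the prescribed values on $\partial\Sigma$ and increases by one across each curve from right to left. A homotopy of $F$ with fixed ends carries $h$ along: one adds to $h$ the multiplicities of the $2$-chain swept out.

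\begin{definition}
A \emph{type} $\tau$ is a class of numbered systems up to homotopy and deletion of closed curves that have been shrunk to points. We write $X(\tau)$ for the multiset of homotopy classes of its arcs and noncontractible closed curves. A type is \emph{exceptional} if $\Sigma$ is closed and $X(\tau)=\emptyset$.
\end{definition}

The \emph{strands} of $\Gamma$ are its zig-zag paths, which turn maximally right at black vertices and maximally left at white ones. We draw them as curves crossing at the midpoints of interior edges. Along an edge ending in $M$, two strands run to two marked points without crossing. Put $h=1$ around interior black vertices, $h=-1$ around white vertices and edges ending in $M$, and $h=0$ elsewhere. This is a numbered system $F(\Gamma)$. Its type is the \emph{type of $\Gamma$}, and it is preserved by the moves.

On a torus, $X(\tau)\neq\emptyset$ means that the Newton polygon is not a point. This case is solved in~\cite[Theorems~1.3 and~1.9, Remark~1.4]{GG}, and \emph{we exclude it from now on}. Nothing else is excluded.

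Whether a system has a numbering is a homological question. For closed $\Sigma$, the condition is that its curves sum to zero in $H_1(\Sigma,\Z)$.

\begin{lemma}\label{lem:types}
If $\partial\Sigma\neq\emptyset$, then $X(\tau)$ determines $\tau$. If $\Sigma$ is closed, then the shifts $h\mapsto h+k$, $k\in\Z$, act freely and transitively on the types with a given $X(\tau)$.
\end{lemma}
\begin{proof}
Two numberings of a system differ by a constant, which is zero if $\partial\Sigma\neq\emptyset$. Suppose that $\Sigma$ is closed and that $(F,h)$ and $(F,h+k)$ have the same type. The curves then sweep out a union of tori and spheres, mapped to $\Sigma$ with total degree $k$. The fundamental group of each has cyclic image in $\pi$, either because the genus is at least two or because all curves are contractible. Hence $k=0$.
\end{proof}

In particular, an exceptional type is determined by its \emph{height}, the constant value of $h$ once all curves have been deleted.

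A \emph{lift} is a component of the pullback of a curve to $\St$. Lifts of noncontractible closed curves are called \emph{lines}. The stabilizer of a line has a generator that translates it forward. This generator equals $\gamma^k$ for a unique primitive $\gamma\in\pi$ and $k\geq1$, and we call $\gamma$ the \emph{axis} of the line. Lines with the same axis are \emph{coaxial}; lines with axes $\gamma$ and $\gamma^{-1}$ are not. Let $F^\gamma$ be the image of the lines with axis $\gamma$ in the annular cover $A_\gamma=\St/\langle\gamma\rangle$. It has one closed curve of winding number $k$ for each curve of $F$ in the class of $\gamma^k$. These winding numbers form a partition $\lambda^\gamma$, which depends only on $\tau$ and the conjugacy class of $\gamma$.

Following~\cite{GG}, the \emph{excess} $\exc(\tau)$ is the sum of $k-1$ over all parts $k$ of all these partitions. The type $\tau^\circ$ is obtained by homotoping each curve of class $\gamma^k$ to a loop traversed $k$ times, and regarding the result as $k$ separate curves with the same numbering.

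\subsection{Move-reduced graphs}
Let $(F,h)$ be a numbered system that is \emph{generic}, i.e., immersed with only transverse double points, say $n$ of them. Smooth all double points according to the orientations. Let $\Sigma_i$ be the union of the resulting regions numbered $i$, and put
\begin{equation}\label{eq:QR}
Q(F,h)=n-\sum_i i^2\chi(\Sigma_i),\qquad R(F,h)=\sum_i i\,\chi(\Sigma_i).
\end{equation}

\begin{definition}\label{def:QR}
If $\tau$ is not exceptional, choose a generic representative $(F,h)$ of $\tau^\circ$ whose lifts are embedded arcs and lines, any two meeting at most once. (Perturb geodesics in a negatively curved metric with convex boundary.) Set
\[
Q(\tau)=Q(F,h)+\exc(\tau),\qquad R(\tau)=R(F,h).
\]
By Proposition~\ref{prop:inv}, the choice does not matter. If $\tau$ is exceptional of height $k\neq0$ and $\Sigma$ has genus $g$, set
\[
Q(\tau)=(2g-2)k^2+2|k|-1,\qquad R(\tau)=(2-2g)k-\sgn k.
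\]
For height $0$, set $Q(\tau)=R(\tau)=0$.
\end{definition}

Two lifts form a \emph{parallel bigon} if they pass through two common points in the same order.

\begin{definition}
A system of transverse immersed curves is \emph{taut} if:
\begin{itemize}
\item[(T1)] it has no contractible closed curves, and all lifts are embedded;
\item[(T2)] two lifts that are not coaxial lines form no parallel bigon;
\item[(T3)] the curves of each $F^\gamma$ are pairwise disjoint, and one of winding number $k$ has exactly $k-1$ self-crossings, counted as pairs of branches.
\end{itemize}
\end{definition}

To a leafless graph $\Gamma$ we attach a \emph{triple-crossing diagram} $D(\Gamma)$. Use (M2) to make all black vertices at most trivalent, thicken the graph, and pinch the thickening to a point at each trivalent black vertex. The boundary of the result is $D(\Gamma)$.

\begin{theorem}\label{thm:red}
For a graph $\Gamma$ of type $\tau$, the following conditions are equivalent.
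\begin{enumerate}
\item $\Gamma$ is move-reduced.
\item $\Gamma$ has no leaves and no contractible components, and $e-v=Q(\tau)$.
\end{enumerate}
If $\tau$ is not exceptional, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] $\Gamma$ has no leaves and $D(\Gamma)$ is taut.
\end{enumerate}
Moreover, if $\Gamma$ is move-reduced, then $b-w=R(\tau)$ and the curves of each $F(\Gamma)^\gamma$ are pairwise disjoint.
\end{theorem}

The proof also shows that $e-v\geq Q(\tau)$ for every graph of type $\tau$ without leaves or contractible components.

\subsection{Move-equivalence classes of move-reduced graphs}
An \emph{ordering} of $\tau$ is a family $\alpha=(\alpha^\gamma)$, indexed by primitive conjugacy classes, in which $\alpha^\gamma$ is a composition with the same parts as $\lambda^\gamma$. Disjoint essential curves in $A_\gamma$ are linearly ordered from left to right. Listing winding numbers in this order assigns an ordering $\alpha(\Gamma)$ to each move-reduced graph $\Gamma$.

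\begin{theorem}\label{thm:eq}
Let $\tau$ be any type for the boundary condition given by $M$. The map $\Gamma\mapsto\alpha(\Gamma)$ induces a bijection between move-equivalence classes of move-reduced graphs of type $\tau$ and orderings of $\tau$. In particular, there is exactly one class when $\exc(\tau)=0$.
\end{theorem}

Thus, when $\partial\Sigma\neq\emptyset$, the homotopy classes of the strands and their ordering form a complete invariant. On closed surfaces we get the following.

\begin{corollary}\label{cor:closed}
Let $\Sigma$ be closed of genus $g\geq1$.
\begin{enumerate}
\item Let $g\geq2$, and let $X$ be a nonempty multiset of nontrivial free homotopy classes with zero sum in homology. Move-reduced graphs with $X(\tau)=X$ are classified by the pair $(\alpha(\Gamma),b-w)$. The ordering is arbitrary, and independently $b-w$ runs over one full residue class modulo $2g-2$. There is a number $J(X)$ such that all these graphs satisfy $e-v=J(X)+(b-w)^2/(2g-2)$.
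\item Move-reduced graphs all of whose strands are contractible form exactly one class for each height $k\in\Z$. For $k=0$ it is the class of the empty graph. For $k\neq0$ its graphs have one strand and satisfy $e-v=(2g-2)k^2+2|k|-1$.
\end{enumerate}
\end{corollary}

In~\cite[Theorem~1.9]{GG}, the classes with a given strongly decorated polygon are indexed by $\Z/d\Z$, where $d$ is a gcd taken over the sides of the polygon. Part (2) for $g=1$ shows that this remains true without a perfect matching, if one takes $d=\gcd\emptyset=0$ for a one-point polygon.

\begin{example}
Let $g=2$ and let $X$ consist of one separating simple curve. Its two sides have Euler characteristic $-1$ and are numbered $k+1$ and $k$. So for each $k\in\Z$ there is exactly one class of move-reduced graphs with this single strand and with $b-w=-2k-1$. Its graphs have $e-v=k^2+(k+1)^2$.
\end{example}

As in~\cite{GK}, call $\Gamma$ \emph{minimal} if the lifts of its strands are not closed, do not cross themselves, and form no parallel bigons.

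\begin{corollary}\label{cor:minimal}
Minimal graphs are move-reduced. Two minimal graphs with homotopic strands are move-equivalent if $\partial\Sigma\neq\emptyset$. On a closed surface of genus at least two, they are move-equivalent if and only if they have the same value of $b-w$.
\end{corollary}

\subsection{Overview of the proof}
We work with triple-crossing diagrams, introduced in Section~\ref{sec:tcd}. In Section~\ref{sec:cut} we cut $\Sigma$ along a curve and argue by induction, starting from the disk. The classification on the cut surface lets us push crossings through the cut. We use this to sort the strands along the cut by their future paths in $\St$, which produces a normal form. Section~\ref{sec:count} derives the numerical formulas and treats exceptional types. Section~\ref{sec:graphs} returns to graphs and completes the proofs.

\subsection{Previous results}
Apart from the disk and the torus, the results we know of concern special families. Plabic graphs on a cylinder are studied in~\cite{Che}. Goncharov~\cite{Gon} studies ideal webs, whose strands go around punctures or marked points, and the moves connecting them; see also~\cite{Liao}. He describes the classification of minimal graphs on an arbitrary surface as a wild problem. Bocklandt~\cite{Boc} constructs triple-crossing diagrams with prescribed strands on general surfaces, and reviews the connectivity results of~\cite{Thu,GK}. For curves with ordinary double points under Reidemeister moves, results analogous to ours appear in~\cite{HS,dGS,Pat}.

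Pushing crossings through a cut is the method of~\cite{GK} and~\cite[Section~3]{GG}. Lemma~\ref{lem:uturn} adapts~\cite[Section~3.3]{GG}, where the shape of the exceptional diagrams on a torus was found. Uncrossing arguments appear in~\cite[Section~6.4]{GG}. The lexicographic order of Section~\ref{sec:sort} is familiar from the computation of intersection numbers~\cite{CL}, and Lemma~\ref{lem:blocks} uses the cyclic shifts of~\cite{GP}. The expression for $Q$ in~\eqref{eq:QR} comes from Viro's formula~\cite{Vir} for Arnold's invariant $J^+$. Versions involving the Gauss--Bonnet theorem appear in~\cite{LP,Fri}.

\section{Triple-crossing diagrams}\label{sec:tcd}

\subsection{Diagrams and their moves}
Fix any boundary condition. A \emph{diagram} $D$ is a numbered system of immersed curves, called \emph{strands}, in which all multiple points are transverse triple crossings and $h$ takes only the values $-1$ and $0$. Faces with these values are called \emph{white} and \emph{plain}, respectively. The strands alternate in direction around each triple crossing and along each transverse curve. We write $t(D)$ for the number of triple crossings.

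Diagrams are \emph{move-equivalent} if they are related by isotopy and Thurston's $2\leftrightarrow2$ moves~\cite{Thu}. Such a move takes place in a disk containing four arcs. Two of them bound an antiparallel bigon, and each of the other two passes through one corner of the bigon. The move exchanges the roles of the two pairs.

A \emph{small face} is a disk face that misses $\partial\Sigma$ and has at most one corner. It allows a \emph{reduction}. If it has no corner, we delete its boundary loop. If it has one, we apply Thurston's $1\to0$ move, which erases the kink and its triple crossing and keeps the connectivity of the strands. A diagram is \emph{move-reduced} if no move-equivalent diagram has a small face. Moves and reductions preserve the type and never increase $t$, and they turn every diagram into a move-reduced one.

We can \emph{uncross} any two branches at a triple crossing: we smooth them according to their orientations, and let the third branch pass between them. The result is a diagram with one triple crossing fewer.

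Let $t(\tau)$ be the minimum of $t(D)$ over diagrams of type $\tau$. By (T3), a taut diagram has an ordering $\alpha(D)$. The following theorem is proved in Section~\ref{sec:cut}.

\begin{theorem}\label{thm:tcd}
Let $\tau$ be a nonexceptional type.
\begin{enumerate}
\item[(a)] Diagrams of type $\tau$ exist, and $t(\tau)=t(\tau^\circ)+\exc(\tau)$.
\item[(b)] A diagram $D$ of type $\tau$ is move-reduced if and only if $t(D)=t(\tau)$ and $D$ has no contractible closed strands.
\item[(c)] Move-reduced diagrams of type $\tau$ are taut.
\item[(d)] The map $D\mapsto\alpha(D)$ induces a bijection between move-equivalence classes of move-reduced diagrams of type $\tau$ and orderings of $\tau$.
\end{enumerate}
\end{theorem}

On a disk, a type is a matching of incoming with outgoing marked points, and Theorem~\ref{thm:tcd} is~\cite[Theorems~3, 5, 6 and~7]{Thu}; see also~\cite{Pos} and~\cite[Section~2.1]{GG}. We take this case as known.

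\subsection{Pairs of lifts}
Let $S,T$ be distinct transverse embedded lifts, each an arc or a line, that are not coaxial. Let $G$ be the intersection of their stabilizers. If their axes are $\gamma$ and $\gamma^{-1}$, we call them \emph{opposite}, and $G$ is infinite cyclic. Otherwise $G$ is trivial, $S\cap T$ is finite, and the initial and final ends $S^\mp,T^\mp$ are four distinct points on the boundary of the usual compactification of $\St$ to a disk. We say that $S,T$ are \emph{side by side} if these ends have the cyclic order $S^-,T^-,T^+,S^+$ or its reverse. No deck transformation exchanges $S$ and $T$, since no nontrivial element of $\pi$ has finite order or is conjugate to its inverse.

A complementary region of $S\cup T$ is \emph{mixed} if it lies to the left of one lift and to the right of the other. Let $j(S,T)$ be the total Euler characteristic of the mixed regions in $\St/G$.

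\begin{lemma}\label{lem:pair}
Suppose that $S,T$ form no parallel bigon.
\begin{enumerate}
\item If they are side by side, they are disjoint.
\item $j(S,T)$ equals $0$ if they are opposite, $1$ if they are side by side, and $2$ otherwise.
\item Creating or removing an antiparallel bigon between them produces no parallel bigon.
\end{enumerate}
\end{lemma}
\begin{proof}
All claims are clear for disjoint lifts, so suppose that they meet. The common points occur in opposite orders along $S$ and $T$. The pieces of $S$ and $T$ between consecutive common points therefore form a coherently oriented simple closed curve. The rest of $S\cup T$ is connected to the ends of the lifts, so it lies outside this curve. Thus $S\cup T$ is a chain of bigons, each an unmixed region.

For opposite lifts the chain is bi-infinite. The two remaining regions are mixed and become annuli in $\St/G$. Otherwise the chain is finite. The rays to $S^-$ and $T^+$ leave from one of its extreme points, and the rays to $S^+$ and $T^-$ from the other. Hence $S^-$ and $T^+$ are cyclically adjacent, so the lifts are not side by side. The four remaining regions are simply connected. The two enclosed by these pairs of rays are unmixed, and the other two are mixed. This proves (1) and (2).

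A new antiparallel bigon arises by pushing $S$ across an unmixed region and over $T$. Each such region is bounded by one piece of $S$ and one piece of $T$, which lie in the same gap of the sequence of common points. So the two orders remain opposite. They also remain opposite when common points are removed.
\end{proof}

For coaxial lines we use a form of the universal chord theorem.

\begin{lemma}\label{lem:chord}
A closed curve of winding number $k\geq2$ in an annulus has a self-crossing that splits it into loops of winding numbers $1$ and $k-1$.
\end{lemma}
\begin{proof}
Lift the curve to $\rho:\R\to\R^2$ with $\rho(s+1)=\rho(s)+(k,0)$. If the claim fails, then for every $s$ the path $u\mapsto\rho(s+u)-\rho(s)-(1,0)$, $u\in[0,1]$, joins $(-1,0)$ to $(k-1,0)$ and avoids the origin. These paths are all homotopic in the punctured plane. But the path lies in the closed lower half-plane when $\rho(s)$ is a highest point of $\rho$, and in the closed upper half-plane when it is a lowest point. This is a contradiction.
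\end{proof}

\subsection{Diagrams near the boundary}
In the next two lemmas, $\Sigma$ has nonempty boundary and satisfies Theorem~\ref{thm:tcd}, and $D$ is a move-reduced diagram of type $\sigma$.

\begin{lemma}\label{lem:cap}
If an arc of $D$ is homotopic to a boundary interval between consecutive marked points, then the arc and the interval bound a disk that meets no other part of $D$.
\end{lemma}
\begin{proof}
The diagram is taut. So a lift $S$ of the arc is embedded, and it bounds a compact disk $\Delta$ together with a lift of the interval. Suppose that $S$ contains a triple crossing, and let $p$ be the first one. Another lift enters $\Delta$ at $p$. It must leave $\Delta$ through a later point of $S$, which contradicts (T2). Hence $S$ has no crossings. No other lift fits inside $\Delta$, so $\Delta$ is the closure of a face, and it projects homeomorphically to $\Sigma$.
\end{proof}

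Let $x\neq y$ be starting points of arcs, joined by a boundary interval $\delta$ that contains exactly one other marked point. Let $\sigma^\delta$ be the type obtained by sliding these two starting points past each other along $\delta$.

\begin{lemma}\label{lem:cross}
Suppose that the lifts of strands starting at the two ends of a lift of $\delta$ meet. Then $t(\sigma^\delta)=t(\sigma)-1$, and $D$ is move-equivalent to a diagram in which the three strands at $\delta$ run directly from $\delta$ to a common triple crossing next to it.
\end{lemma}
\begin{proof}
Attaching such a crossing along $\delta$ turns any diagram of type $\sigma^\delta$ into one of type $\sigma$. So $t(\sigma)\leq t(\sigma^\delta)+1$. Now uncross the two arcs of $D$ at the image of a point where their lifts meet. This gives a diagram of type $\sigma^\delta$ with $t(\sigma)-1$ crossings, which proves the first claim. Attaching a crossing to it along $\delta$ gives a diagram $D_1$ of type $\sigma$, with $t(\sigma)$ crossings and the same closed strands as $D$. By Theorem~\ref{thm:tcd}(b), $D_1$ is move-reduced. Since $\alpha(D_1)=\alpha(D)$, it is move-equivalent to $D$ by Theorem~\ref{thm:tcd}(d).
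\end{proof}

\section{Reduction to a simpler surface}\label{sec:cut}

A surface with boundary other than a disk has a nonseparating arc, and cutting along it increases $\chi$ by one. A closed surface of positive genus has a nonseparating simple closed curve, and cutting along it gives a surface with boundary. Let $c$ be such an arc or curve, avoiding the marked points, and let $\Sigma'$ be the cut surface. By induction, we may assume that Theorem~\ref{thm:tcd} holds on $\Sigma'$ for all boundary conditions.

\subsection{Pushing crossings through the cut}
Let $D$ be a move-reduced diagram in general position with respect to $c$. Cutting gives a diagram $D'$ on $\Sigma'$. Moves on $D'$ are moves on $D$, so $D'$ is move-reduced.

The lifts of $c$ are called \emph{walls}. They divide $\St$ into \emph{tiles}, each a universal cover of $\Sigma'$. The tiles and walls are the vertices and edges of a tree. The walls cut the lifted strands into \emph{segments}. A \emph{point} of a wall will mean a point where a lifted strand crosses it. The points alternate between two crossing directions. Two points of the same direction are \emph{neighbors} if exactly one point lies between them.

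Suppose that neighbors $x,y$ have distinct images in $\Sigma$, and that the segments starting at $x$ and $y$ meet. By Lemma~\ref{lem:cross} we can bring a triple crossing next to $c$, and then push it through $c$ by an isotopy. We call this move-equivalence a \emph{slide} at $x,y$. Its effect is that the lifted strands through $x$ and $y$ exchange these two points, and likewise at every translate of the pair. All other endpoints of segments stay in place. In particular, every lifted strand keeps its sequence of walls.

A \emph{U-turn} is a segment with both ends on the same wall. Its \emph{width} is the number of points strictly between its ends. The width is even, since the two ends have opposite directions.

\begin{lemma}\label{lem:uturn}
Every move-reduced diagram, of any type, is move-equivalent to a diagram $D$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $D$ has no U-turns;
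\item[(ii)] $c$ is closed, $|D\cap c|=2$, and $D$ has U-turns, all of positive width.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $D$ in the class to minimize $|D\cap c|$, and then to minimize the least width of a U-turn. By Lemma~\ref{lem:cap}, a U-turn of width zero could be pushed through $c$, so there is none. Suppose that a U-turn exists, and let one of least width run from $x$ to $z$. Let $y$ be the neighbor of $x$ between $x$ and $z$. By minimality, the segment starting at $y$ does not end between $x$ and $z$, so it meets the U-turn. If $x$ and $y$ have distinct images, the slide at $x,y$ lowers the width by two, which is impossible. So their images agree, and we are in case (ii).
\end{proof}

In case (ii), only one strand meets $c$, and it can be homotoped off $c$.

For the rest of this section, $\tau$ is not exceptional. If $\Sigma$ is closed, it then has genus at least two, and we give it a hyperbolic metric. We choose $c$ to be a geodesic that crosses some geodesic of $X(\tau)$ transversely and is not the image of any of them. To find it, take a filling family of nonseparating curves, and apply a high power of a pseudo-Anosov map so that the family avoids the finitely many forbidden curves. With this choice, case (ii) cannot occur.

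We may therefore assume that $D$ has no U-turns. Each lifted strand then follows a path without backtracking in the tree, and this path is determined by its homotopy class. No closed strand is contractible: its lift would stay in one tile, which is excluded by Theorem~\ref{thm:tcd}(b) for $\Sigma'$.

No nontrivial power of the axis of a line fixes a wall. So if a line with axis $\gamma$ stays in a tile, that tile is the only one fixed by a nontrivial power of $\gamma$, and it contains all lines with axis $\gamma$. We call such $\gamma$ \emph{internal}, and the remaining axes \emph{transverse}. It follows that $X(\tau)$ determines the homotopy classes in $\Sigma'$ of the closed strands of $D'$. An ordering for $D'$ is a choice of $\alpha^\gamma$ for each internal class $\gamma$.

\subsection{Sorting by itineraries}\label{sec:sort}
Order the points of one direction on a wall from left to right, as seen by the strands crossing there. The \emph{itinerary} of a point is the sequence of walls that its lifted strand crosses afterwards, followed by its final marked point if it is an arc. When a tile is entered through a given wall, its other walls and marked points are linearly ordered from left to right. So we can compare the itineraries of points of one direction on a wall lexicographically. An \emph{inversion} is a pair of such points $x<y$ in which $x$ has the larger itinerary. We call $D$ \emph{sorted} if it has no U-turns and no inversions.

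\begin{lemma}\label{lem:sort}
A sequence of slides makes $D$ sorted.
\end{lemma}
\begin{proof}
There are finitely many inversions modulo $\pi$. This is clear if $c$ is an arc. If $c$ is closed, the stabilizer of a wall translates the wall, and it translates the ideal arc on either side in the same direction. Hence two points that are far apart on the wall, or that are translates of each other, have the first entries of their itineraries in the correct order. This also shows that the points of an inversion have distinct images in $\Sigma$.

Suppose that there is an inversion. Let $m$ be the least integer such that, on some wall and in some direction, the itineraries truncated to length $m$ fail to increase weakly. Then there are neighbors $x<y$ whose itineraries first differ at entry $m$, in the wrong order. If $m=1$, the segments starting at $x$ and $y$ have linked ends. If $m>1$, they end at points $x',y'$ of a common wall, and the itinerary of $x'$ truncated to length $m-1$ exceeds that of $y'$. The minimality of $m$ gives $x'>y'$, so the ends are again linked.

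In both cases the segments meet, and we can slide at $x,y$. This exchanges the two itineraries and removes exactly one orbit of inversions.
\end{proof}

\subsection{Coaxial lines}
Two distinct points of one direction on a wall have equal itineraries if and only if they lie on coaxial lines. Indeed, coaxial lines follow the same path in the tree. Conversely, equal itineraries must be infinite. Suitable positive powers of the two axes then shift this sequence of walls by the same amount. The ratio of these powers fixes two distinct walls, so it is trivial, and the axes agree.

Let $D$ be sorted. In each transverse conjugacy class fix an axis $\gamma$. Label the walls crossed by its lines as $(c_i)_{i\in\Z}$, with $\gamma c_i=c_{i+r}$. There are $m=|\lambda^\gamma|$ lines with axis $\gamma$. They cross $c_i$ in a \emph{block} $B_i$ of $m$ points, which are consecutive among the points of their direction. A deck transformation taking one of these lines to another commutes with $\gamma$, and so is a power of $\gamma$. Hence $B_0\cup\dots\cup B_{r-1}$ projects injectively to $c$.

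Number each block from left to right. The segments from $B_{i-1}$ to $B_i$ define a permutation $u_i\in S_m$, and $u_{i+r}=u_i$. For a composition $\beta$ of $m$, divide $\{1,\dots,m\}$ into consecutive intervals of sizes $\beta_1,\beta_2,\dots$. Let $u_\beta$ send the first element of each interval to its last element, and every other element $a$ to $a-1$. Its Coxeter length is $\sum_i(\beta_i-1)$.

\begin{lemma}\label{lem:blocks}
By slides within blocks, we can arrange that $u_2=\dots=u_r=1$ and $u_1=u_\beta$ for a composition $\beta$ with the same parts as $\lambda^\gamma$.
\end{lemma}
\begin{proof}
Let $s_a$ be the transposition of $a$ and $a+1$. If $u_i(a)>u_i(a+1)$, the corresponding segments meet, so we can slide at the points $a,a+1$ of $B_{i-1}$. This multiplies $u_i$ by $s_a$ on the right and $u_{i-1}$ by $s_a$ on the left. The diagram stays sorted, and the permutations of other classes do not change.

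Using such slides, make $u_r,u_{r-1},\dots,u_2$ trivial in turn, and write $u=u_1$. Whenever $u(a)>u(a+1)$, we can replace $u$ by $s_aus_a$: slide in $B_0$, and then make $u_r,\dots,u_2$ trivial again.

Suppose that $u(a)=a-1$ for $2\leq a\leq k$, which holds vacuously for $k=1$. Put $p=u^{-1}(k)$, so that $p=1$ or $p>k$. If $p>k+1$, then $u(p-1)>k=u(p)$. Conjugation by $s_{p-1}$ then lowers $p$ by one and preserves our supposition. If $p=k+1$, increase $k$. If $p=1$, then $\{1,\dots,k\}$ is a cycle of the required form, and we repeat the argument on the remaining elements. The process ends at some $u_\beta$. A cycle of length $k$ corresponds to a strand of class $\gamma^k$, so $\beta$ has the same parts as $\lambda^\gamma$.
\end{proof}

\subsection{The normal form}
Let $\alpha$ be an ordering of $\tau$. Walls, itineraries and blocks make sense for any system that crosses $c$ transversely at distinct points. Call a numbered system of type $\tau$ an \emph{$\alpha$-model} if:
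\begin{itemize}
\item it is sorted and has no contractible closed curves;
\item for each transverse class $\gamma$, we have $u_1=u_{\alpha^\gamma}$ and $u_2=\dots=u_r=1$;
\item $h$ takes only the values $0$ and $-1$ on $c$.
\end{itemize}
Cutting a model along $c$ gives a numbered system on $\Sigma'$.

\begin{lemma}\label{lem:model}
An $\alpha$-model exists. Up to an isotopy of $\Sigma$ that preserves $c$, all $\alpha$-models give the same type $\sigma_\alpha$ on $\Sigma'$.
\end{lemma}
\begin{proof}
Take a representative of $\tau$ without contractible closed curves and with the fewest intersections with $c$. It has no U-turns. By moving its points along $c$ past each other, we can meet the first two conditions. Here we use that there are finitely many inversions modulo $\pi$, and that $\gamma$ permutes the lines with axis $\gamma$ with the same cycle type as $u_{\alpha^\gamma}$.

These two conditions determine the order of the points of each direction on each wall, and they determine which points are joined by segments. They therefore determine the homotopy classes of the cut curves, once we know how the two directions interleave along $c$. We claim that exactly one interleaving meets the third condition.

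If $c$ is an arc, the values of $h$ at its ends lie in $\{0,-1\}$, and their difference is the signed number of points. So there is exactly one way to interleave the upward and downward steps of $h$ that keeps it in $\{0,-1\}$.

If $c$ is closed, it has the same positive number of points in each direction. The alternating interleavings on a wall are indexed by $\Z$. In each of them, $h$ takes two consecutive values on $c$, and by Lemma~\ref{lem:types} these are determined by $\tau$. One passes to the next interleaving by moving each upward step past the following downward step. This changes the values from $\{a,a+1\}$ to $\{a-1,a\}$. Hence exactly one interleaving gives $\{-1,0\}$.
\end{proof}

By induction, there is a move-reduced diagram on $\Sigma'$ of type $\sigma_\alpha$ whose ordering is the internal part of $\alpha$, and it is unique up to move-equivalence. Gluing it along $c$ gives a diagram $D(\tau,\alpha)$ of type $\tau$ with no contractible closed strands. Lemmas~\ref{lem:uturn}--\ref{lem:model} prove the following.

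\begin{proposition}\label{prop:normal}
Every move-reduced diagram of type $\tau$ is move-equivalent to $D(\tau,\alpha)$ for some ordering $\alpha$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:tcd}}\label{sec:prooftcd}

\emph{Parts (a) and (b).} Let $\sigma$ be the type on $\Sigma'$ obtained from $\sigma_\alpha$ by replacing each permutation $u_{\alpha^\gamma}$ by the identity. We can get there by removing one descent at a time, and by Lemma~\ref{lem:cross} each step lowers $t$ by exactly one. The number of steps is the excess of the transverse classes. Part (a) on $\Sigma'$ accounts for the internal classes, so
\[
t(D(\tau,\alpha))=t(\sigma_\alpha)=t(\sigma^\circ)+\exc(\tau).
\]
The type $\sigma^\circ$ is the cut of a model for $\tau^\circ$. To see this, collapse each block to a point and let the segments between consecutive blocks coincide; the numbering then does not depend on the permutations. In particular, $t(D(\tau,\alpha))$ does not depend on $\alpha$.

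Every diagram reduces to a move-reduced one, so Proposition~\ref{prop:normal} shows that this common value is $t(\tau)$. The same argument for $\tau^\circ$ gives $t(\tau^\circ)=t(\sigma^\circ)$. This proves (a) and the ``only if'' part of (b). Conversely, the two conditions in (b) are preserved by moves, and they rule out both reductions. This proves (b). In particular, each $D(\tau,\alpha)$ is move-reduced.

\smallskip
\emph{Part (c).} Let $D$ be move-reduced. If a lift crossed itself, uncrossing there would split off a contractible closed strand. This would preserve the type and lower $t$. Hence (T1) holds.

We check (T2) first for $D(\tau,\alpha)$. Suppose that noncoaxial lifts $S,T$ both pass through $p$ and then through $q$. By (T2) on $\Sigma'$, these points lie in different tiles. So $S$ and $T$ enter the tile of $q$ through the same wall. Their itineraries there are different, and the diagram is sorted, so their segments in this tile end in the same left-to-right order in which they start. The segments are thus side by side. By Lemma~\ref{lem:pair}(1) they are disjoint, a contradiction.

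Now consider a $2\leftrightarrow2$ move between move-reduced diagrams. Any two of its four arcs cross before or after the move. So by (T1), in each lift of the disk they belong to four distinct lifted strands. For a fixed pair of lifts, the move therefore only creates or removes antiparallel bigons. By Lemma~\ref{lem:pair}(3) it preserves (T2). Hence $D$ satisfies (T2).

For (T3), note that uncrossing two coaxial branches into curves of positive winding number does not change $\tau^\circ$. Indeed, the curves before and after can be homotoped in $A_\gamma$ onto the same multiple of the core, and the resulting numberings agree because $H_2(A_\gamma)=0$. If two distinct curves of $D^\gamma$ met, uncrossing would merge them. This would raise the excess and lower $t$, contrary to (a). So these curves are disjoint. We record a consequence:
\begin{equation}\label{eq:noface}
\text{two disjoint coaxial lines are never adjacent to the same face.}
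\end{equation}
Such a face would lie between them, so it would be to the left of one and to the right of the other. It would then be both plain and white.

By Lemma~\ref{lem:chord}, we can split each strand of class $\gamma^k$ into $k$ strands of class $\gamma$ using $k-1$ uncrossings. Doing so for all strands gives a diagram $D^\circ$ of type $\tau^\circ$, which is move-reduced by (a) and (b). Its coaxial lines are disjoint. So coaxial branches of $D$ meet only at the triple crossings that we uncrossed. At such a crossing, the third branch is not coaxial with the other two. Otherwise, by~\eqref{eq:noface}, the three resulting arcs would lie on one line of $D^\circ$, whereas the outer two lie on different strands. This proves (T3).

\smallskip
\emph{Part (d).} The left-to-right order of two disjoint lines can be tested at a point of one of them outside the lifted disks of a move. Hence moves preserve $\alpha(D)$. Moreover, $\alpha(D(\tau,\alpha))=\alpha$. For internal classes this holds by construction. For a transverse class $\gamma$, the wall $c_0$ runs across $A_\gamma$ and meets the curves in consecutive groups of $\alpha^\gamma_1,\alpha^\gamma_2,\dots$ points. Together with Proposition~\ref{prop:normal}, this proves (d).\qed

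\section{Counting crossings}\label{sec:count}

\subsection{Taut systems}
Let $(F,h)$ be generic. The four quadrants at a double point $x$ are numbered $a-1,a,a+1,a$, and we put $h(x)=a$. Smoothing at $x$ joins the two quadrants numbered $a$. With $U$ running over the regions of $\Sigma\setminus F$, we get
\begin{equation}\label{eq:local}
Q=\sum_x\bigl(1+h(x)^2\bigr)-\sum_U h(U)^2\chi(U),\qquad R=\sum_U h(U)\chi(U)-\sum_x h(x).
\end{equation}
A generic regular homotopy passes through finitely many triple points and tangencies. A tangency is \emph{direct} if the two branches point the same way, and \emph{inverse} otherwise.

\begin{lemma}[cf.~\cite{Vir}]\label{lem:local}
Along a generic regular homotopy, $R$ is constant. The number $Q$ changes only at direct tangencies, and it increases by $2$ when such a tangency creates two crossings.
\end{lemma}
\begin{proof}
A tangency creates two crossings with $h(x)=a$ and a bigon, and it cuts one region along an arc. The bigon and the cut region are both numbered $a$ for a direct tangency. They are numbered $a\pm1$ and $a\mp1$ for an inverse one. In both cases the claim follows from~\eqref{eq:local}.

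Near a triple point, the small triangle is numbered $a+\frac12(\epsilon_1+\epsilon_2+\epsilon_3)$ and its vertices have $h(x)=a+\frac12\epsilon_i$, for a half-integer $a$ and signs $\epsilon_i$. Passing through the triple point reverses all three signs. The contributions of the triangle and its vertices to~\eqref{eq:local} are unchanged by this reversal.
\end{proof}

\begin{proposition}\label{prop:inv}
Any two generic taut numbered systems of the same nonexceptional type have the same values of $Q$ and $R$.
\end{proposition}
\begin{proof}
Match their curves by homotopy class. By (T1), matched arcs lift to embedded arcs in $\St$ with the same ends. Matched closed curves of class $\gamma^k$ lift to homotopic simple closed curves in $\St/\langle\gamma^k\rangle$. In both cases the lifted curves are isotopic. Project these isotopies to $\Sigma$ and perturb them. This gives a generic regular homotopy between the systems during which all lifts stay embedded. By Lemma~\ref{lem:types}, it carries one numbering to the other. By Lemma~\ref{lem:local}, it remains to show that the signed number of direct tangencies is zero. Each tangency belongs to one $\pi$-orbit of pairs of distinct lifts.

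The tangencies belonging to a noncoaxial pair $S,T$ correspond bijectively to tangencies between their images in $\St/G$. An inverse tangency does not change $j(S,T)$. A direct one that creates two crossings adds a mixed bigon and cuts a mixed region, so it increases $j(S,T)$ by $2$. By Lemma~\ref{lem:pair}(2), $j(S,T)$ is the same at both ends of the homotopy. So these tangencies cancel.

The tangencies between lines with axis conjugate to $\gamma$ correspond bijectively to tangencies of $F^\gamma$ in $A_\gamma$. Number $F^\gamma$ arbitrarily. By Lemma~\ref{lem:local}, their signed count is half the change in $Q(F^\gamma)$. At either end of the homotopy, (T3) and Lemma~\ref{lem:chord} show that smoothing $F^\gamma$ gives disjoint essential simple curves. All resulting regions have Euler characteristic zero. So $Q(F^\gamma)$ is the number of double points, which is the sum of $k-1$ over the parts $k$ of $\lambda^\gamma$. These tangencies cancel as well.
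\end{proof}

For a diagram $D$, let $\chi_\circ(D)$ be the total Euler characteristic of its white faces. Perturb each triple crossing into a small triangle numbered $1$. The resulting generic system is taut if $D$ is. We write $Q(D)$ and $R(D)$ for its invariants. By~\eqref{eq:QR},
\begin{equation}\label{eq:QD}
Q(D)=2t(D)-\chi_\circ(D),\qquad R(D)=t(D)-\chi_\circ(D).
\end{equation}

\begin{corollary}\label{cor:count}
A diagram $D$ of nonexceptional type $\tau$ is move-reduced if and only if it is taut. In that case $Q(D)=Q(\tau)$ and $R(D)=R(\tau)$, so $t(\tau)=Q(\tau)-R(\tau)$.
\end{corollary}
\begin{proof}
Move-reduced diagrams are taut by Theorem~\ref{thm:tcd}(c). If $D$ is taut, compare it with a move-reduced diagram of the same type. Proposition~\ref{prop:inv} gives $t(D)=Q(D)-R(D)=t(\tau)$, so $D$ is move-reduced by Theorem~\ref{thm:tcd}(b).

The diagram $D^\circ$ of Section~\ref{sec:prooftcd} and the representative in Definition~\ref{def:QR} are both taut of type $\tau^\circ$, so they have the same $Q$ and $R$. Each of the $\exc(\tau)$ uncrossings leading from $D$ to $D^\circ$ lowers both $t$ and $\chi_\circ$ by one. By~\eqref{eq:QD}, it lowers $Q$ by one and preserves $R$.
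\end{proof}

\begin{remark}
Let $\Sigma$ be closed and hyperbolic, let $\tau$ be nonexceptional, and represent $\tau^\circ$ by geodesics. Applying the Gauss--Bonnet theorem to each region in~\eqref{eq:local} gives
\[
Q(\tau)=\exc(\tau)+\sum_x\Bigl(1-\frac{\theta_x}{\pi}\Bigr)+\frac1{2\pi}\int_\Sigma h^2\,dA,\qquad R(\tau)=-\frac1{2\pi}\int_\Sigma h\,dA.
\]
Here $x$ runs over transversely crossing pairs of branches, and $\theta_x$ is the angle between their directions. On a flat torus, the sum over $x$ equals twice the area of the Newton polygon. So the first formula is the hyperbolic counterpart of the count in~\cite[Theorem~1.3]{GG}.
\end{remark}

\subsection{Exceptional types}

\begin{proposition}\label{prop:exc}
Let $\Sigma$ be closed of genus $g\geq1$, and let $\tau$ be exceptional of height $k$. Move-reduced diagrams $D$ of type $\tau$ form exactly one move-equivalence class. They have no strands if $k\in\{0,-1\}$, and one strand otherwise. If $k\neq-1$, then $Q(D)=Q(\tau)$ and $R(D)=R(\tau)$.
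\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:uturn} with any nonseparating simple closed curve $c$. Every strand meets $c$, by Theorem~\ref{thm:tcd}(b) on $\Sigma'$. A closed lift that meets a wall contains a U-turn. So in case (i) there are no strands, and $k\in\{0,-1\}$.

In case (ii) there is one strand. Its lift consists of two U-turns between the same two points of a wall. Let $2m>0$ be their width. Let $\epsilon=\pm1$ be the winding number of the lift around the part of the wall between these points. Its winding number is zero on the rest of this wall and on all other walls. At any point of $\St$, the numbering equals $k$ plus the sum of the winding numbers of all lifts. Its values on $c$ are therefore $k+\epsilon m$ and $k+\epsilon(m+1)$. These must be $0$ and $-1$ in some order, so
\[
(\epsilon,k)=(-1,m)\qquad\text{or}\qquad(\epsilon,k)=(1,-m-1).
\]
Thus $k\notin\{0,-1\}$, and $k$ determines $m$ and $\epsilon$. These determine the type of the cut diagram $D'$. Uniqueness now follows from Theorem~\ref{thm:tcd}(d) on $\Sigma'$.

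For $k\in\{0,-1\}$, existence is clear, and so are the formulas for $k=0$. For other $k$, take $m$ and $\epsilon$ as above. Identify a neighborhood of $c$ with a wide flat annulus whose core $c$ has length one. Let $F$ be the image of a round circle of diameter $m+\frac12$, centered on the lifted core and oriented according to $\epsilon$. Number it so that it has height $k$. Then $h$ takes the values $0,-1$ on $c$, so $F$ cuts to a numbered system $F'$ on $\Sigma'$. Take a diagram of the type of $F'$, glue it, and reduce it. This gives a move-reduced diagram of type $\tau$.

Finally, let $D$ be as in case (ii). The lifts of $F'$ are semicircles, any two meeting at most once. So $F'$ is taut, and it has the same $Q$ and $R$ as $D'$. Gluing changes $Q$ and $R$ by amounts that depend only on $h|_c$. Hence $D$ and $F$ have the same invariants. Now shrink the round circle about its center. Its translates pass only through inverse tangencies, so $Q$ and $R$ do not change. We end with a small circle, numbered $k$ outside and $k-\sgn k$ inside. For this circle, \eqref{eq:QR} gives the values in Definition~\ref{def:QR}.
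\end{proof}

\section{From triple-crossing diagrams to bipartite graphs}\label{sec:graphs}

We now use the boundary condition given by $M$. On a closed surface, swapping the colors of a graph reverses its strands and negates $h$. So for graphs, the exceptional type of height $-1$ reduces to that of height $1$. \emph{We exclude height $-1$ in this section.}

\subsection{The correspondence}
The argument follows~\cite[Appendix~A]{GG}, with extra care for white faces that are not disks. Call a diagram \emph{regular} if it has no small white face.

If $\Gamma$ is leafless, then $D(\Gamma)$ is regular and has the type of $\Gamma$. The closure $W(D)$ of the white faces of $D=D(\Gamma)$ is homotopy equivalent to $\Gamma$. By~\eqref{eq:QD},
\begin{equation}\label{eq:dict}
e-v=-\chi(W(D))=Q(D),\qquad b-w=R(D).
\end{equation}
Two ways of splitting a black vertex into trivalent ones are related by flips of trivalent trees. A flip is a $2\leftrightarrow2$ move whose bigon is white. The move (M1) with black trivalent vertices is a $2\leftrightarrow2$ move whose bigon is plain, and its color-swapped version is a composite of it and (M2). Hence move-equivalent leafless graphs have move-equivalent diagrams.

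Conversely, let $D$ be regular. Place a black vertex at each triple crossing. In each white face choose a \emph{spine}: a graph onto which the face deformation retracts, whose vertices of degree one are the corners of the face and its points of $M$. Color the other vertices of the spine white, adding one if there are none, and subdivide each edge with two white ends by a black vertex. (A disk face with no corners and one point of $M$ gets a single edge ending at a white vertex.) This gives a leafless graph $\Gamma(D)$ whose diagram is $D$. Every leafless graph with black degrees at most three arises in this way.

Trivalent spines of a face are dual to ideal triangulations, and any two of these are related by flips~\cite{Hat}. So any two spines are related by contracting and expanding edges with distinct white ends. Thus $\Gamma(D)$ is well defined up to (M2).

\begin{lemma}\label{lem:dict}
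A leafless graph $\Gamma$ is move-reduced if and only if $D(\Gamma)$ is. If it is not, then $D(\Gamma)$ is move-equivalent to a diagram with a small plain face. The map $\Gamma\mapsto D(\Gamma)$ induces a bijection between move-equivalence classes of move-reduced graphs and of move-reduced diagrams.
\end{lemma}
\begin{proof}
Consider a $2\leftrightarrow2$ move from a regular diagram $D$ to a diagram $D_1$. If its bigon is white, then $D_1$ is regular, and the graphs differ by (M2). If its bigon is plain, choose the spines inside the disk of the move as in (M1), and extend them outward. Each of $w_1,\dots,w_4$ receives an outward edge, unless its white region outside the disk is a half-disk with no corners and no points of $M$. This cannot happen at $w_2$ or $w_4$, since $D$ is regular. If it happens at neither $w_1$ nor $w_3$, then $D_1$ is regular and the graphs differ by (M1). If it happens at $w_1$, say, then $w_1$ has degree two, and contracting it creates a bigonal face. In summary, either $D_1$ is regular and $\Gamma(D_1)$ is move-equivalent to $\Gamma(D)$, or $\Gamma(D)$ is not move-reduced.

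Next, let a regular diagram $D$ have a small plain face. Then we can choose the adjacent spine so that $\Gamma(D)$ has a bigonal face. If the small face has a corner, join the two adjacent white corners to one white vertex, and extend the spine outward. If it has none, begin the spine with a loop around it. This is possible whenever the white face has another boundary component. If it has no other, then $D$ is a single circle of height $-1$, which we have excluded.

Now let $\Gamma$ be move-reduced. By the first paragraph, every diagram move-equivalent to $D(\Gamma)$ is regular, and its graph is move-equivalent to $\Gamma$. By the second, none of these diagrams has a small plain face. So $D(\Gamma)$ is move-reduced, and the map on classes is injective.

If $\Gamma$ is leafless but not move-reduced, some move-equivalent graph has a bigonal face. Split its black vertex without separating the two parallel edges. The resulting diagram has a small plain face. Finally, a move-reduced diagram $D$ is regular, so it equals $D(\Gamma(D))$, and the map on classes is surjective.
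\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}
The equivalence of (1) and (3) follows from Lemma~\ref{lem:dict} and Corollary~\ref{cor:count}.

Suppose that $\Gamma$ is move-reduced. Then it is leafless and $D(\Gamma)$ is move-reduced. A contractible component would lie in a disk whose boundary misses $D(\Gamma)$, contrary to Theorem~\ref{thm:tcd}(b) for the disk. The formulas for $e-v$ and $b-w$ follow from~\eqref{eq:dict}, Corollary~\ref{cor:count} and Proposition~\ref{prop:exc}. If two distinct curves of $F(\Gamma)^\gamma$ crossed, they would pass the same white vertex. The corresponding lines of $D(\Gamma)$ are disjoint by (T3), so this contradicts~\eqref{eq:noface}. This proves (2) and the final assertions.

It remains to show that (2) implies (1). For any diagram $D$ we have $Q(D)=-\chi(W(D))$. Let $\kappa(D)$ be the number of components of $W(D)$ that miss $\partial\Sigma$ and contain no loop that is noncontractible in $\Sigma$. A $2\leftrightarrow2$ move changes neither $Q$ nor $\kappa$. The reductions act as follows.
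\begin{itemize}
\item At a white face with one corner, neither number changes.
\item At a white face with no corner, $Q$ increases by one and $\kappa$ decreases by one.
\item At a plain face with no corner, $Q$ decreases by one and $\kappa$ is unchanged.
\item At a plain face with one corner, we fill a disk into $W(D)$ and then cut $W(D)$ at one place. So $Q$ decreases by two, and $\kappa$ increases by at most one.
\end{itemize}
Thus $Q+\kappa$ never increases, and it decreases at every reduction of a plain face. Any sequence of moves and reductions can be continued to a move-reduced diagram, for which $Q=Q(\tau)$.

Let $\Gamma$ have no leaves and no contractible components, so that $\kappa(D(\Gamma))=0$. Then $e-v\geq Q(\tau)$. If $\Gamma$ is not move-reduced, Lemma~\ref{lem:dict} lets us take the first reduction at a plain face, so the inequality is strict.\qed

\subsection{Proof of Theorem~\ref{thm:eq} and the corollaries}
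The strands of $\Gamma$ and of $D(\Gamma)$ differ only near the black vertices, so $\alpha(\Gamma)=\alpha(D(\Gamma))$. Theorem~\ref{thm:eq} follows from Lemma~\ref{lem:dict}, Theorem~\ref{thm:tcd}(d) and Proposition~\ref{prop:exc}.

Let $\Sigma$ be closed of genus $g\geq2$, and write $\chi=2-2g$. By~\eqref{eq:QR}, the shift $h\mapsto h+k$ acts on nonexceptional types by
\[
R\mapsto R+k\chi,\qquad Q\mapsto Q-2kR-k^2\chi.
\]
By Lemma~\ref{lem:types}, $R$ therefore identifies the types with $X(\tau)=X$ with a residue class modulo $2g-2$. The number $J(X):=Q(\tau)-R(\tau)^2/(2g-2)$ is the same for all of them. With Theorems~\ref{thm:red} and~\ref{thm:eq}, this gives Corollary~\ref{cor:closed}(1). Part (2) is the exceptional case of these theorems, and the number of strands is given by Proposition~\ref{prop:exc}.

Finally, let $\Gamma$ be minimal and nonempty. A leaf would give a lift that crosses itself, and a contractible component would give a closed lift. So $\Gamma$ has neither. Two coaxial lines that meet do so periodically, and hence form a parallel bigon. So coaxial lines are disjoint, and $\exc(\tau)=0$ by Lemma~\ref{lem:chord}. Thus $F(\Gamma)$ is taut, and Proposition~\ref{prop:inv} gives $e-v=Q(F(\Gamma))=Q(\tau)$. By Theorem~\ref{thm:red}, $\Gamma$ is move-reduced. The rest of Corollary~\ref{cor:minimal} follows from Theorem~\ref{thm:eq}, Lemma~\ref{lem:types} and Corollary~\ref{cor:closed}(1).\qed

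\end{document}
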